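# Algebraic extensions of birationally extendible actions from a single orbit

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The automorphisms of many classical domains are given by rational formulas, but these formulas need not define automorphisms of the surrounding variety. For example, let $V$ be the blow-up of $\mathbb P_2$ at a point outside the closed unit ball. The automorphism group of the ball acts birationally on $V$, and it acts regularly on no non-empty Zariski open subset. To recover the algebraic action of $PGL_3(\mathbb C)$ one has to discard the exceptional curve and then add a point.

Huckleberry and Zaitsev ([6]) proved that such a change of model is possible for every Lie group $G$ with finitely many components which acts on an open set $D\subset V$ by birationally extendible automorphisms. Moreover, $D$ itself is left untouched. The purpose of this note is to give a short proof of their theorem.

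The argument in [6] first bounds the degrees of the graphs, using a complexification of the manifold $G$, Kazaryan's extension theorem, cycle spaces and Bishop's theorem. It then constructs a birational group law on a subvariety of a Chow scheme. Finally it applies two theorems of Weil ([12]), in the refined form of Zaitsev ([14]). One turns the birational law into an algebraic group, and the other regularizes the action of this group.

Yang's algebraic proof for groups of bounded degree ([13]) follows the same route, with Chow varieties or Hilbert schemes and both theorems of Weil. Kraft ([7]) and Brion ([1]) have given new proofs of Weil's second theorem, in which the algebraic group is part of the data. For algebraic structures on subgroups of $\mathrm{Bir}(V)$ see also Regeta, Urech and van Santen ([9]).

Here the variety is constructed first and the group afterwards. The only parameter space is the closure of one orbit $Gp$, where $p$ is a finite tuple of points of $D$. Once $G$ acts by automorphisms on a variety $X$, the algebraic group is an open subset of the closure of $Gp$ in $X^m$, and its multiplication is the diagonal action. No birational group law occurs, and neither of Weil's theorems is used. No moduli space of cycles is needed, and Baire's theorem replaces the analytic extension and compactness theorems.

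Several ingredients have earlier sources. Gluing finitely many translates of a set of "points of regularity" is Weil's idea (see [12], [14], [7]). Cornulier ([3]) glues all translates under an abstract group and then looks for an invariant open subvariety. We use this setting and the same test for separatedness. Describing a finite-dimensional group of regular automorphisms by its values at finitely many points goes back at least to Ramanujam ([8], see also [2]), and is close to Lie's superposition principle. What we need of these ideas is proved below.

## 2. Algebraic extensions

Varieties are complex, reduced, separated and of finite type. As in [6], $V$ is an irreducible projective variety. It may have arbitrary singularities. The set $D\subset V$ is non-empty and open in the classical topology, and hence Zariski dense. A **group of birationally extendible automorphisms** of $D$ is a topological group $G$ acting continuously on $D$ by biholomorphic maps, each of which extends to a birational map of $V$. We write $g$ also for the extension.

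A birational map is **biregular** at a point if it is an open immersion on a Zariski neighborhood of that point. It is then an open immersion on the set of all such points.

**Definition 2.1.** An **algebraic extension** of $G$ consists of an algebraic group $\tilde G$ acting regularly on a variety $X$, a continuous homomorphism $G\to\tilde G$, and a birational map $\psi\colon V\dashrightarrow X$ which is biregular and $G$-equivariant on $D$.

The following three theorems are those of [6], with the same numbers. The first is the main one.

**Theorem 1.** *Every Lie group of birationally extendible automorphisms of $D$ with finitely many connected components has an algebraic extension.*

**Definition 2.2.** A **projective linearization** of $G$ consists of a continuous representation of $G$ on some $\mathbb C^{N+1}$ and a birational map from $V$ to a closed subvariety of $\mathbb P_N$ which is biregular and $G$-equivariant on $D$.

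**Theorem 2.** *Suppose that $V$ is rational and that $D$ consists of smooth points. Then a group of birationally extendible automorphisms of $D$ has an algebraic extension if and only if it has a projective linearization.*

Fix an embedding $V\times V\subset\mathbb P_r$. The **degree** of $g\in G$ is the degree of its closed graph $Z_g\subset V\times V$. Let $G_d$ be the set of elements of degree at most $d$.

**Theorem 3.** *A group $G$ of birationally extendible automorphisms of $D$ has an algebraic extension if and only if $G=G_d$ for some $d$.*

Section 3 contains a direct proof of Theorem 2 and is not used afterwards. In section 4 we prove Theorem 3. The construction there requires only that some $G_d$ be dense in $G$ in a weak sense. In section 5 we check this condition for Lie groups, which proves Theorem 1.

From now on **subsets of varieties carry the induced Zariski topology**, while $G$ keeps its own topology. Besides elementary commutative algebra we use the following standard facts.

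**(a)** A rational function which is holomorphic at a point is regular there. This follows from the faithful flatness of the analytic local ring over the algebraic one ([10]).

**(b)** The image of a morphism is constructible, and so is the set of points with exactly one preimage. A dense constructible set contains an open dense set. A bijective morphism of complex varieties is an isomorphism over an open dense subset of the target.

**(c)** If $Y\to Q$ is a morphism of varieties, every coherent sheaf on $Y$ is flat over an open dense subset of $Q$ ([5], 6.9.1).

**(d)** An irreducible closed subvariety of $\mathbb P_r$ of degree at most $d$ is the zero set of forms of degree $d$, as one sees by taking cones over it. Conversely, each irreducible component of the zero set of forms of degree at most $e$ has degree at most $e^r$ (Bézout's theorem, [4], §12.3).

By (a), applied to $g$ and $g^{-1}$, every $g\in G$ is biregular at every point of $D$. In particular, $G$ acts diagonally on each $D^m$ by homeomorphisms for the Zariski topology.

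## 3. Projective linearization

Here we prove Theorem 2. Given a linearization with closed image $Y\subset\mathbb P_N$, the stabilizer of $Y$ in $GL_{N+1}(\mathbb C)$ provides an algebraic extension. For the converse, [6] proves that $\tilde G$ is linear and then uses a theorem of Sumihiro ([11]). We instead write down an invariant linear system.

Replace $\tilde G$ by the closure of the image of $G$, and let $H_j$ be its irreducible components. Let $\mu\colon\tilde G\times V\dashrightarrow V\subset\mathbb P_l$ be the induced rational action. It is regular at $(g,x)$ for all $g\in G$ and $x\in D$.

Put $K=\mathbb C(V)=\mathbb C(t_1,\dots,t_n)$ and $L_j=\mathbb C(H_j)$. The ring $R_j=L_j\otimes_{\mathbb C}K$ is obtained from $L_j[t]$ by inverting the non-zero elements of $\mathbb C[t]$, so it is factorial. Its group of units is $L_j^*K^*$, because irreducible complex polynomials remain irreducible over $L_j$. Represent $\mu$ on $H_j\times V$ by a vector $P_j\in R_j^{l+1}$ with coprime entries, and write
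$$P_j(h,x)=\sum_\nu v_\nu(h)\,w_\nu(x),\qquad v_\nu\in L_j^{l+1},\quad w_\nu\in K,$$
where both families are linearly independent over $\mathbb C$. Since $P_j$ is unique up to a unit, the span $W_j$ of the $w_\nu$ is unique up to a factor in $K^*$. Let $i_j=[w_\nu]$ be the rational map defined by $W_j$.

**Lemma 3.1.** *The map $i_j$ is birational onto its closed image and biregular at every $x\in D$.*

**Proof.** The ring $\mathcal O_{V,x}$ is factorial, so we may assume that the $w_\nu$ lie in it and have no common factor. Suppose that $P_j$ vanishes on an irreducible hypersurface $E$ containing $H_j\times\{x\}$. By coprimality in $R_j$, the hypersurface $E$ does not dominate $V$. Hence $E=H_j\times E'$ with $x\in E'$. The independence of the $v_\nu$ now forces all $w_\nu$ to vanish on $E'$, a contradiction.

Thus the entries of $P_j$ are coprime in the local ring of $H_j\times V$ along $H_j\times\{x\}$. As $\mu$ is regular at the general point of this subvariety, one entry is a unit. By density there is $g\in G$ with image in $H_j$ such that the $v_\nu$ are regular at $g$ and $P_j(g,x)\ne0$. Therefore $i_j$ is regular at $x$, and $g=\lambda\circ i_j$, where $\lambda[z_\nu]=[\sum v_\nu(g)z_\nu]$ is regular at $i_j(x)$. On the closed image of $i_j$, the map $g^{-1}\circ\lambda$ is an inverse of $i_j$ which is regular at $i_j(x)$. **QED**

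Let $i$ be the Segre product of the $i_j$, and let $\mathbb P_N$ be the linear span of its image. Lemma 3.1 holds for $i$ as well. For $g\in G$, the identity $\mu(h,gx)=\mu(hg,x)$ and the uniqueness of the spaces $W_j$ give
$$g^*W_j=u\,W_{j'},\qquad\text{where } u\in K^* \text{ and } H_{j'}=H_jg.$$
Since $j\mapsto j'$ is a permutation, $i\circ g=A_g\circ i$ for a projective transformation $A_g$ of $\mathbb P_N$.

The set $i(D)$ is dense in an irreducible variety spanning $\mathbb P_N$, so it contains a projective frame. Hence $A_g$ is unique and $g\mapsto A_g$ is a continuous homomorphism. Finally, compose $i$ with the Veronese embedding of degree $N+1$. This embedding is equivariant for the linear representation $A\mapsto(\det A)^{-1}\,\mathrm{Sym}^{N+1}A$ of $PGL_{N+1}(\mathbb C)$, and Theorem 2 follows. **QED**

## 4. Extensions for groups of bounded degree

We begin with the easy direction of Theorem 3. Given an algebraic extension, use $\psi$ to identify an open dense set $V_0\subset V$ with an open subset of $X$. The set
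$$\{(h,x,y)\in\tilde G\times V_0\times V_0\mid y=hx\}$$
is closed in $\tilde G\times V_0\times V_0$. Let $\Gamma$ be its closure in $\tilde G\times V\times V$. The fibre of $\Gamma$ over the image of $g\in G$ agrees with $Z_g$ in $V_0\times V_0$, so it has $Z_g$ as an irreducible component. Since $\tilde G$ has a finite affine cover, all fibres are defined in $\mathbb P_r$ by forms of bounded degree. By (d), the degrees of the $Z_g$ are bounded.

### *1. The statement to be proved*

The other direction is a special case of the following result.

**Theorem 3′.** *Let $G$ be a group of birationally extendible automorphisms of $D$. Suppose that there is a number $d$ such that $G_d\,p$ is dense in $Gp$ for all $m$ and all $p\in D^m$. Then $G$ has an algebraic extension.*

Let $Q$ be a variety and $Y$ an irreducible variety. By a **family** we mean a birational self-map $F$ of $Q\times Y$ which commutes with the projection to $Q$. For $q$ in an open dense subset of $Q$ it restricts to a birational self-map $F_q$ of $Y$.

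**Lemma 4.1.** *For every family $F$ there is an open dense set $S\subset Q$ such that, for all $q\in S$ and all $y\in Y$, the map $F$ is biregular at $(q,y)$ if and only if $F_q$ is biregular at $y$.*

**Proof.** It suffices to prove this with "regular" in place of "biregular", and to apply the result to $F$ and $F^{-1}$. We may assume that $Q$ is affine and irreducible.

Fix a finite affine cover of $Y$ and finitely many generators of each coordinate ring. A dominant rational map to $Y$ is regular at a point exactly when the generators for some chart pull back to functions regular at that point. It is therefore enough to treat one rational function $a/b$, with $a,b\in R=\mathcal O(Q\times Y_0)$ and $Y_0$ an affine chart.

By (c), after shrinking $Q$ we may assume that $R/(a,b)$ is flat over $Q$ and that $b_q=b(q,\cdot)\neq0$ for all $q$. Put $M=(a,b)/(b)$. By flatness, the sequence
$$0\to M\to R/(b)\to R/(a,b)\to0$$
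stays exact on every fibre. So the restriction of $M$ to $\{q\}\times Y_0$ is $(a_q,b_q)/(b_q)$. Now $a/b$ is regular at $(q,y)$ if and only if the stalk of $M$ vanishes there, and $a_q/b_q$ is regular at $y$ if and only if the stalk of the restriction vanishes. These conditions are equivalent by Nakayama's lemma. **QED**

### *2. An orbit as parameter space*

We now assume the hypothesis of Theorem 3′. The first step is to recover $g$ by interpolation from its values at finitely many points.

**Lemma 4.2.** *There are $m\ge1$ and $p\in D^m$ with the following property. If $Q$ is the closure of $Gp$ in $V^m$, there is a family $F$ on $Q\times V$ such that $F_{gp}=g$ whenever $gp$ lies in a certain open dense subset of $Q$.*

**Proof.** In the space of forms of degree $d$ on $\mathbb P_r$, let $I_g$ be the subspace of those vanishing on $Z_g$. Choose $g_0\in G$ for which the codimension $m$ of $I_{g_0}$ is maximal. The points $(x,g_0x)$ with $x\in D$ are dense in $Z_{g_0}$. Hence there is $p=(p_1,\dots,p_m)\in D^m$ such that the points $(p_i,g_0p_i)$ impose independent conditions on forms of degree $d$.

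For $q=(q_1,\dots,q_m)\in Q$, let $I(q)$ be the space of such forms vanishing at all $(p_i,q_i)$. The set $S_0\subset Q$ where $I(q)$ has codimension $m$ is open and contains $g_0p$. If $gp\in S_0$, the inclusion $I_g\subset I(gp)$ and the maximality of $m$ give $I_g=I(gp)$. The spaces $I(q)$ form a vector bundle over $S_0$, so the set
$$Z=\{(q,x,y)\in S_0\times V\times V\mid f(x,y)=0\text{ for all }f\in I(q)\}$$
is closed. Its fibre over $gp\in S_0$ contains $Z_g$, and by (d) it equals $Z_g$ if $g\in G_d$.

Let $\pi_1,\pi_2\colon Z\to S_0\times V$ be the two projections. If $g\in G_d$ and $gp\in S_0$, a general point of $\{gp\}\times V$ has exactly one preimage under each $\pi_i$. By hypothesis these points $gp$ are dense in $S_0$. It follows from (b) that $\pi_i$ is an isomorphism over an open dense set $O_i\subset S_0\times V$.

Let $g\in G$ be any element such that $gp$ lies in the projections of both $O_1$ and $O_2$. Then a general point of $\{gp\}\times Z_g$ lies in $\pi_1^{-1}(O_1)\cap\pi_2^{-1}(O_2)$. Since such points $gp$ are dense in $S_0$, the map $F=\pi_2\circ\pi_1^{-1}$ is a family on $S_0\times V$. It satisfies $F_{gp}=g$ for all these $g$.

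It remains to define $F$ over each irreducible component $Q'$ of $Q$ which misses $S_0$. Choose $k\in G$ such that $kg_0p$ lies on $Q'$ and on no other component. The map $k$ is biregular on $D^m$ and preserves $Gp$. It therefore takes a neighborhood of $g_0p$ in $S_0$ isomorphically onto an open subset of $Q'$. There we put $F_{kq}=k\circ F_q$. **QED**

Fix $p$, $Q$ and $F$. Choose an open dense set $S\subset Q$ on which the conclusions of both lemmas hold, and let $\Omega\subset S\times V$ be the open set where $F$ is biregular. Then
$$(gp,x)\in\Omega\iff gp\in S\ \text{ and }\ g\text{ is biregular at }x.\tag{4.1}$$

### *3. Construction of the variety $X$*

For $x\in V$ put $\Omega^x=\{q\in Q\mid(q,x)\in\Omega\}$, and let
$$U=\{x\in V\mid \Omega^x\text{ is dense in }Q\}.$$
This set is open, being the intersection of the projections of the sets $\Omega\cap(Q'\times V)$, where $Q'$ runs through the components of $Q$. It contains $D$, because for $x\in D$ we have $\Omega^x\supset S\cap Gp$ by (4.1).

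Take a copy $\{g\}\times V$ of $V$ for each $g\in G$. Identify $(g,x)$ with $(h,h^{-1}gx)$ whenever $h^{-1}g$ is biregular at $x$. Biregularity is preserved by composition and inversion, so this is a gluing along open dense subsets. The result is a reduced irreducible scheme $\hat V$, locally of finite type, on which $G$ acts by the automorphisms $k(g,x)=(kg,x)$.

We identify $V$ with the open subset $\{1\}\times V$. If $g$ is biregular at $x\in V$, then the point $gx\in\hat V$ lies in $V$ and has its previous meaning. Define
$$X=\bigcup_{g\in G}gU\subset\hat V.$$
This is a $G$-invariant open set containing $D$.

**Lemma 4.3.** *The scheme $X$ is of finite type and separated, that is, it is a variety.*

**Proof.** For $k\in G$ consider the open subset $\{(q,x)\mid(kq,x)\in\Omega\}$ of $Gp\times U$. These subsets cover $Gp\times U$, because $\Omega^x$ meets $Gp$ for every $x\in U$. As a subspace of the noetherian space $Q\times V$, the set $Gp\times U$ is quasi-compact. So finitely many elements $k_1,\dots,k_s$ suffice. By (4.1), for all $h\in G$ and $x\in U$, some $k_ih$ is biregular at $x$. Thus
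$$X\subset k_1^{-1}V\cup\dots\cup k_s^{-1}V,\tag{4.2}$$
and $X$ is of finite type.

Next we show that any two points $x,y\in X$ lie in a common translate of $V$. We may assume that $x\in U$. The sets $k_i^{-1}(\Omega^x\cap Gp)$ are open and dense in $Gp$, so they have a common point $hp$. By (4.1), $k_ihx\in V$ for *every* $i$. By (4.2), $k_ihy\in V$ for *some* $i$. This proves the claim.

Hence the open sets $(X\cap gV)\times(X\cap gV)$ cover $X\times X$. The diagonal is closed in each of them, so $X$ is separated. **QED**

Let $\psi\colon V\dashrightarrow X$ be the birational map which is the identity on $U$. It is biregular and $G$-equivariant on $D$.

### *4. Construction of the group $\tilde G$*

Let $T$ be the closure of $Gp$ in $X^m$. The group $G$ acts on $T$ by automorphisms. Since $T$ and $Q$ share the open dense subset $Q\cap U^m$, we may regard $F$ as a family on $T\times X$. For each $g\in G$ we have
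$$F_{gq}=g\circ F_q\tag{4.3}$$
as an identity of rational maps on $T\times X$, because it holds for a dense set of points $q\in Gp$.

Consider the set of $q\in T$ such that $F$ or $F^{-1}$ fails to be regular somewhere on $\{q\}\times X$, and let $B$ be its closure. This set is constructible by (b), and it is $G$-invariant by (4.3). Each $g\in G$ is an automorphism of $X$, so by Lemma 4.1 the set misses all points of $Gp$ in some open dense subset of $T$. Its complement is therefore dense, and (b) gives $B\neq T$. A proper closed invariant subset of $T$ cannot meet the dense orbit $Gp$. Hence
$$\tilde G=T\setminus B$$
contains $Gp$ as a dense subset, and $F$ is an automorphism of $\tilde G\times X$. By (4.3), the equality $F_{gp}=g$ now holds for all $g\in G$.

We let the automorphisms $F_q$, for $q\in\tilde G$, act diagonally on $X^m$.

**Lemma 4.4.** *The formulas*
$$q\cdot q'=F_q(q'),\qquad q^{-1}=F_q^{-1}(p)$$
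*make $\tilde G$ an algebraic group with unit $p$, and $(q,x)\mapsto F_q(x)$ is a regular action of $\tilde G$ on $X$.*

**Proof.** Let $A\subset X^m$ be closed and $G$-invariant. The set of $q\in\tilde G$ with $F_q(A)\subset A$ and $F_q^{-1}(A)\subset A$ is closed and contains $Gp$. Hence it is all of $\tilde G$. Taking $A=T$ and $A=B$, we find that $F_q(\tilde G)=\tilde G$ for every $q\in\tilde G$. So the two formulas define morphisms $\tilde G\times\tilde G\to\tilde G$ and $\tilde G\to\tilde G$.

On the orbit they read $gp\cdot hp=ghp$ and $(gp)^{-1}=g^{-1}p$. The group axioms and the relation $F_{q\cdot q'}=F_q\circ F_{q'}$ are identities between morphisms of varieties which hold for arguments in $Gp$. By density they hold everywhere. Finally, $F_p$ is the identity. **QED**

The orbit map $g\mapsto gp$ is a homomorphism $G\to\tilde G$. It is continuous for the classical topology, because $G$ acts continuously on $D$. Since $F_{gp}=g$, the action of $\tilde G$ extends that of $G$. This proves Theorem 3′, and with it Theorem 3. **QED**

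## 5. Extensions for Lie groups with finitely many components

To prove Theorem 1 we verify the hypothesis of Theorem 3′. Let $G^0$ be the identity component of $G$.

**Lemma 5.1.** *Let $p\in D^m$ and let $O\subset G$ be a neighborhood of an element $g$. Then the closure of $Op$ in $Gp$ contains $gG^0p$.*

**Proof.** After a translation we may assume that $g=1$. For $A\subset G$, write $C(A)$ for the closure of $Ap$ in the noetherian space $Gp$. Among the neighborhoods $N\subset O$ of $1$, choose one for which $C=C(N)$ is minimal. Let $N'$ be a symmetric neighborhood of $1$ with $N'N'\subset N$. Minimality gives $C(N')=C$. Hence, for $h\in N'$,
$$hC=C(hN')\subset C(N)=C.$$
So $C$ is invariant under the subgroup generated by $N'$. This subgroup is open and therefore contains $G^0$. Since $p\in C$, we obtain $G^0p\subset C\subset C(O)$. **QED**

**Proof of Theorem 1.** The group $G$ is the increasing union of the sets $G_d$ and has finitely many components. By Baire's theorem there is one $d$ such that the closure $\overline{G_d}$ of $G_d$ in $G$ has an interior point in every component.

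Let $p\in D^m$. The orbit map is continuous, so the closure of $G_d\,p$ in $Gp$ contains $\overline{G_d}\,p$. By Lemma 5.1 it is all of $Gp$. Theorem 3′ now gives the algebraic extension. **QED**
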